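# A PTAS for TSP with Obstacle Neighborhoods and for Planar Group TSP

Claude

*Autonomous unpublished manuscript*

## Abstract

The Traveling Salesperson Problem with Neighborhoods (TSPN) asks for a shortest tour that meets each of a given set of regions. Its known polynomial-time approximation schemes (PTASs) rely on the shape of the regions, which must, for example, be fat or be hyperplanes.

We give a deterministic PTAS for pairwise disjoint polygons of *arbitrary* shape and size that the tour must touch but may not enter. The instance may also contain polygons that can be crossed, provided that crossing one saves at most a constant factor over walking around it. The result follows from a PTAS for group TSP in weighted planar graphs in which each group has its own face. Bateni, Demaine, Hajiaghayi and Marx (STOC 2016) gave a PTAS for the tree version of that problem, but only a $(2+\varepsilon)$-approximation for tours.

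Our method is to *unfold* the graph by cutting it open along shortest paths. We compute polynomially many unfoldings that have logarithmic treewidth even after a vertex is added for each neighborhood. Every tour survives in one of them at almost its original length. The construction builds on Le's recent balanced cuts for planar metrics.

## 1 Introduction

Euclidean TSP has a PTAS in every fixed dimension [4, 19]. The picture changes when each point is replaced by a region that may be visited anywhere. This problem, TSPN, goes back to Arkin and Hassin [3]. In the plane it is APX-hard for pairs of points [13] and for intersecting segments [14].

Approximation schemes are known for disjoint fat regions [10, 20] and for hyperplanes in fixed dimension [1]. The two cases are tractable for unrelated reasons, and both depend on the shape of the regions. Antoniadis, Fleszar, Hoeksma and Schewior [1] ask for a better understanding of which cases of TSPN are tractable. They single out disjoint connected regions in the plane as an unresolved case.

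A disjoint region can play two roles: it is something to visit, and it is something to travel through. We show that the first role needs no assumption on shape. For a PTAS it suffices that no region offers a large shortcut. In particular, we obtain a PTAS whenever the regions are obstacles, such as buildings or lakes.

**Further Related Work.** For polygonal regions in the plane that may be crossed, Mata and Mitchell [18] gave a logarithmic approximation. Mitchell [21] gave a constant-factor approximation for disjoint connected regions. For lines in three dimensions the problem is APX-hard [2].

Touring sites without entering them is the zookeeper problem of Chin and Ntafos [11]. Its graph analogue is *planar group TSP*, in which each group is a set of vertices on a face of its own. Singleton groups give subset TSP, which has a PTAS by Klein [16]. For general face groups, the closest earlier result is that of Bateni, Demaine, Hajiaghayi and Marx [6]. They give a PTAS for the Steiner tree version and derive a $(2+\varepsilon)$-approximation for tours among obstacles. Cohen-Addad et al. [12] obtain schemes for several related covering problems through decompositions of logarithmic width.

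Le [17] recently proved that planar graphs embed stochastically into treewidth $O(\log n/\varepsilon)$ with expected distortion $1+\varepsilon$. This yields randomized PTASs for many connectivity problems. It does not yield one for groups, because the theorem gives no bound on the treewidth once group vertices are added.

**Our Contribution and Techniques.** A simple polygon has *detour* at most $\alpha$ if every path inside it between two boundary points can be replaced by a boundary arc at most $\alpha$ times as long. Fat convex polygons have bounded detour.

**Theorem 1.** *Fix $\alpha\ge1$ and $\varepsilon>0$. There is a deterministic polynomial-time $(1+\varepsilon)$-approximation algorithm for TSPN in a polygonal domain with pairwise disjoint neighborhoods, each of which is either a hole of arbitrary shape or a polygon of detour at most $\alpha$ in the interior of the domain.*

For a graph $G$ with groups $g_1,\dots,g_m\subseteq V(G)$, the *incidence graph* is obtained by adding one vertex per group and joining it to the members of that group. It is planar whenever each group lies on its own face of a plane graph.

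**Theorem 2.** *Let $G$ have nonnegative edge lengths and groups with a planar incidence graph. Given $\kappa$ and $\varepsilon\in(0,1)$, one can deterministically compute, in time $N^{O(1/\varepsilon)}$, a $(1+\varepsilon)$-approximately shortest closed walk that visits at least $\kappa$ groups. Here $N$ is the input size. The same holds for walks with prescribed endpoints and for trees.*

Taking $\kappa=m$ gives, to our knowledge, the first PTAS for planar group TSP. We do **not** settle the case of long thin neighborhoods that may be crossed freely, since their detour is unbounded.

The plan of the proof comes from Le [17]. Fix weights on the edges, choose a small vertex set that hits all heavy balls, and separate the graph by a few shortest paths to this set. A minimax argument then removes the dependence on the weights. We add three ingredients.

1. We cut along the paths themselves and give each side a copy of them. After a change of metric inside the neighborhoods, each path splits only a constant number of neighborhoods.
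2. We repair a tour by patching it along the copied paths. A level-set argument bounds the patch by a *linear* function of the tour, however often the tour crosses the paths.
3. These linear bounds compose through the whole recursion. A single application of multiplicative weights therefore suffices, and the algorithm is deterministic.

**Overview of this Paper.** Section 2 defines a graph problem that contains both theorems, and introduces unfoldings. Section 3 constructs unfoldings of small width. Section 4 solves the problem on an unfolding and derives Theorems 1 and 2. Section 5 discusses extensions and open cases.

## 2 Preliminaries

**Problem Definition.** A *sited graph* is a plane graph $G$ with edge lengths $\ell(e)\in\mathbb N_{>0}\cup\{\infty\}$, together with a collection of *sites*. Loops and parallel edges are allowed. A site is an open disk bounded by a cycle of $G$, and the closures of the sites are pairwise disjoint. Sites may contain vertices and edges.

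An *inner path* of a site has distinct ends on its boundary and otherwise runs inside it. The sited graph has *detour* $\alpha$ if the ends of every inner path are joined by a boundary arc at most $\alpha$ times as long. We take $\alpha$ to be a positive integer. A site with nothing inside it imposes no condition.

Fix a set $R$ of one or two *roots*. A *network* is a connected multigraph $S$ that uses finite-length edges and contains $R$. We write $S(e)$ for the multiplicity of $e$. A network *visits* a site if it contains one of its boundary vertices. It is *even* if every vertex outside $R$ has even degree. Closed walks, walks between two roots, and trees can all be represented by networks.

**Computational Model.** All numbers are rational and are given in binary. Running times count bit operations. For sited graphs, $N\ge2$ denotes the encoding length.

**Notation.** For a nonnegative vector $x$ on the finite-length edges, let $\ell(x)=\sum_e x(e)\ell(e)$. A *ball* is a set $\{u:d(c,u)\le r\}$, where $c$ is a vertex and $d$ is shortest-path distance. In a rooted forest, the *root path* of a vertex is the path from it to the root of its tree.

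An *unfolding* of $G$ is a graph $\widehat G$ with edge lengths and the following additional data.

- A map $\pi$ sends vertices to vertices of $G$. It sends each edge $uv$ to a walk of the same length from $\pi(u)$ to $\pi(v)$.
- Each root has a unique preimage, which we also call a root.
- Each site $g$ has a set $T_g\subseteq V(\widehat G)$ whose image lies on the boundary of $g$.

A network in $\widehat G$ visits $g$ if it meets $T_g$. The *width* of the unfolding is the treewidth of $\widehat G$ after adding, for every site $g$, a vertex adjacent to $T_g$.

A network $\widehat S$ in $\widehat G$ is a *lift* of a network $S$ in $G$ if it visits every site that $S$ visits. If $S$ is even, we also require that $\widehat S$ is even and has the same degree parities at the roots.

**Preliminary Observations.** The first observation follows by replacing each edge with its image.

**Observation 3.** *A network in an unfolding projects to a network in $G$ of the same length that visits at least the same sites. Projection preserves evenness and, for even networks, the parities at the roots.*

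We also need a way to pass to part of a sited graph. To *restrict* it to a vertex set $W$ and a set of sites, keep $W$ and the edges with both ends in $W$. Discard all other sites, as well as those with no boundary vertex in $W$. For each remaining site, replace every boundary arc between consecutive vertices of $W$ by a single edge of the same length.

**Observation 4.** *A restriction of a sited graph of detour $\alpha$ is a sited graph of detour $\alpha$, with no more vertices or edges.*

*Proof.* The new edges are drawn along the arcs they replace. Lengths of boundary arcs are unchanged, and no inner path is created. ∎

## 3 Structural Results

This section proves that polynomially many unfoldings of small width suffice for all networks at once.

**Lemma 5.** *Given a sited graph of detour $\alpha$, roots $R$, and $\varepsilon\in(0,1)$, one can compute in time polynomial in $N$, $\alpha$ and $1/\varepsilon$ a list of unfoldings, each with a tree decomposition of width $O(\alpha\varepsilon^{-1}\log N)$. Every network $S$ has a lift of length at most $(1+\varepsilon)\ell(S)$ in some member of the list.*

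### 3.1 From One Weight Vector to All Networks

We derive Lemma 5 from the following theorem, which is proved in the next two subsections.

**Theorem 6.** *Let $x$ be a nonnegative vector on the finite-length edges, and let $\delta\in(0,1/2]$. In polynomial time one can compute an unfolding, a tree decomposition certifying width $O(\alpha\delta^{-1}\log N)$, and prices $c(e)\ge0$ such that:*

1. *every network $S$ has a lift of length at most $\sum_e c(e)S(e)$;*
2. *$\sum_e c(e)x(e)\le(1+\delta)\ell(x)$.*

*The bit length of the prices has a polynomial bound that does not depend on $x$.*

*Proof of Lemma 5.* We use multiplicative weights [5]. Let $m\ge2$ be the number of finite-length edges; smaller instances are trivial. Set
$$\delta=\varepsilon/7,\qquad \Lambda=4m/\delta,\qquad T=\lceil\Lambda\delta^{-2}\ln m\rceil .$$
Start with $w_1(e)=1$. In round $t$, let $p_t$ be $w_t$ normalized to sum to one, and apply Theorem 6 to
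$$x_t(e)=\frac{p_t(e)+\delta/m}{\ell(e)}.$$
Let $c_t$ be the resulting prices and put $a_t(e)=c_t(e)/\ell(e)$. Since $\ell(x_t)=1+\delta$,
$$\sum_e\bigl(p_t(e)+\delta/m\bigr)a_t(e)\le(1+\delta)^2 .$$
In particular, $a_t(e)\le\Lambda$. Update $w_{t+1}(e)=w_t(e)\bigl(1+\delta a_t(e)/\Lambda\bigr)$.

The total weight grows by a factor of at most $1+\delta(1+\delta)^2/\Lambda$ per round. Moreover, $1+\delta y\ge(1+\delta)^y$ for $y\in[0,1]$. Hence every edge satisfies
$$(1+\delta)^{\sum_t a_t(e)/\Lambda}\le w_{T+1}(e)\le m\exp\bigl(\delta(1+\delta)^2T/\Lambda\bigr).$$
Taking logarithms and using $\ln(1+\delta)\ge\delta/(1+\delta)$ gives
$$\frac1T\sum_t a_t(e)\le(1+\delta)^3+\delta(1+\delta)\le1+\varepsilon .$$
The average price of any network $S$ over the $T$ rounds is therefore at most $(1+\varepsilon)\ell(S)$. Some round supplies the required lift. ∎

### 3.2 Nets and Separators

We need two facts about planar graphs, both of which also appear in [17]. We include proofs in order to have them in algorithmic form. The first is a version of a theorem of Bousquet et al. [8], and our proof follows the method of Pyrga and Ray [24].

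**Lemma 7.** *There is an absolute constant $c_0$ with the following property. Given a planar graph with positive integer lengths, a probability measure $\mu$ on its vertices, and $\eta>0$, one can compute in polynomial time a set of at most $c_0/\eta$ vertices that meets every ball of measure greater than $\eta$.*

*Proof.* Process the balls of measure greater than $\eta$ in order of increasing measure. Accept a ball $Q$ if $\mu(Q\cap A)\le\mu(A)/10$ for every previously accepted ball $A$. Let $\mathcal F$ be the accepted family. Distinct members satisfy
$$\mu(A\cap A')\le\tfrac1{10}\min\{\mu(A),\mu(A')\}.\tag{1}$$

For $A\in\mathcal F$ with center $c_A$ and radius $r_A$, let $f_A(u)=d(c_A,u)-r_A$. Assign every vertex of $\bigcup\mathcal F$ to a ball that minimizes $f_A(u)$, breaking ties by a fixed order. If $u$ is assigned to $A$, then so is every vertex on a shortest path from $u$ to $c_A$. Thus the resulting cells are connected.

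The center $c_A$ lies in the cell of $A$. Otherwise $A$ would be contained in another member of $\mathcal F$, contradicting (1). Contracting the cells gives a simple planar graph $J$ on $\mathcal F$.

Let $u\in A$, and let $w$ lie on a shortest path from $u$ to $c_A$. If $w$ is assigned to $A'$, then
$$f_{A'}(u)\le f_{A'}(w)+d(w,u)\le f_A(w)+d(w,u)=f_A(u)\le0 .$$
So $A'$ contains $u$ as well. It follows that the balls containing $u$ induce a connected subgraph of $J$. If there are $j$ of them, this subgraph has at least $j-1$ edges.

Sum over $u$ with weights $\mu(u)$, and orient $J$ with out-degree at most five. By (1),
$$\sum_{A\in\mathcal F}\mu(A)-1\le\sum_{AA'\in E(J)}\mu(A\cap A')\le\frac12\sum_{A\in\mathcal F}\mu(A).$$
Hence $|\mathcal F|\le2/\eta$.

The balls of a planar graph have VC-dimension at most four [9]; integer lengths reduce to unit lengths by subdivision. By the $\varepsilon$-net theorem [15], each $A\in\mathcal F$ has a set of $O(1)$ vertices that meets every ball $Q$ with $\mu(Q\cap A)>\mu(A)/10$. We find these sets by exhaustive search and return their union. Every ball of measure greater than $\eta$ satisfies this inequality for some $A\in\mathcal F$. ∎

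The second fact is closely related to the Voronoi separators of Marx and Pilipczuk [22].

**Lemma 8.** *There is an absolute constant $c_1$ with the following property. Suppose a simple planar graph has nonnegative vertex weights and a rooted spanning forest with $s$ trees. In polynomial time one can find at most $c_1\sqrt s$ root paths, and split the remaining vertices into two sides, such that no edge joins the two sides and each side has at most two thirds of the total weight.*

*Proof.* We may assume that there are at least four vertices. Triangulate the graph, keeping the forest unchanged. Let $D$ be the dual graph without the duals of the forest edges. It is connected and has maximum degree three. By Euler's formula, its cycle rank is $s-1$.

Repeatedly deleting vertices of degree one and suppressing vertices of degree two reduces $D$ to a planar graph with $O(s)$ vertices. The planar separator theorem [23] then gives a tree decomposition of $D$ of width $O(\sqrt s)$.

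Move the weight of each vertex to one incident face. Choose a bag $Y$ such that every component of $D-Y$ has at most half the total weight. Let $X$ be the union of the root paths of all vertices on the faces in $Y$. This uses at most $3|Y|$ paths.

Consider a vertex $u\notin X$. Its subtree avoids $X$, so no face incident with the subtree belongs to $Y$. Walk once around the subtree. The only forest edge crossed is the parent edge of $u$, if there is one, and it is crossed once. Omitting that crossing leaves a walk in $D-Y$ through all faces incident with $u$.

Adjacent vertices share a face. Therefore all faces incident with a component of the graph minus $X$ lie in a single component of $D-Y$. Each component of the graph minus $X$ thus has at most half the total weight. Such components can be grouped into two sides of weight at most two thirds each. ∎

### 3.3 Unfolding the Graph

Let $a=\lceil c_1\sqrt{c_0+1}\,\rceil$ and $k=\lceil C\alpha\delta^{-1}\log N\rceil$. Here $C$ is a sufficiently large absolute constant; in particular, $k\ge24a$.

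We maintain an unfolding made of edge-disjoint *pieces*, together with a weight vector on its finite-length edges. Each piece $H$ is a sited graph of detour $\alpha$. It has an *interface* $\partial H$ consisting of some of its vertices and sites. The interface contains every root in $H$ and everything that $H$ shares with another piece.

The set $T_g$ consists of the boundary vertices of $g$ in all pieces that have $g$ as a site. Initially, the only piece is $G$, its interface is $R$, and the weight vector is $x$. We process a piece $H$ at recursion depth $j$ as follows, again writing $x$ for its current weights.

**Step 1: Clean.** Restrict $H$ to the vertices that can reach an interface vertex along finite-length edges. No network uses a deleted vertex. Let $n$ be the number of remaining vertices. If $n<12ak$, stop and call $H$ a *leaf*.

**Step 2: Choose a net.** Put $\ell'(e)=2\alpha\ell(e)$ for edges inside sites of $H$, and $\ell'(e)=\ell(e)$ for all other edges. Let $d$ denote $\ell'$-distance in $H$.

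Define $w(u)=\sum_{e\ni u}x(e)\ell(e)$, so that $w$ has total at most $2\ell(x)$. Let $\mu$ be the average of the uniform measure and the normalization of $w$. If $w=0$, let $\mu$ be uniform. Apply Lemma 7 with lengths $\ell'$ and $\eta=k^{-2}$. Add all interface vertices to the result, and call this set $Z$.

For each vertex $v$, the set $U_v=\{u:d(v,u)<d(v,Z)\}$ is empty or is a ball that avoids $Z$. Consequently,
$$|U_v|\le 2n/k^2,\qquad w(U_v)\le4\ell(x)/k^2.\tag{2}$$

Take a shortest-path forest rooted at $Z$, and let $P_v$ be the root path of $v$. A shortest $\ell'$-path contains no inner path of a site, because a boundary arc would be strictly shorter. So $P_v$ enters sites only at its two ends.

**Step 3: Choose a separator.** Form an auxiliary planar graph $H^+$ by subdividing every edge inside a site. Then, in every face inside a site, add a vertex adjacent to all vertices of that face. Discard loops and repeated edges.

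The *core* of a site is the set of vertices of $H^+$ inside it. It is nonempty and connected, and every boundary vertex of the site has a neighbor in it.

Extend the forest to $H^+$. Its subdivided edges remain in the forest, and every other new vertex becomes a leaf attached to an original vertex. Each root path now meets at most three cores.

Apply Lemma 8 with the following weights.

- If $j$ is even, give weight one to each vertex of $H$.
- If $j$ is odd, give weight one to each interface vertex, and to one core vertex of each interface site.

Let $\mathcal P$ consist of the first original vertex on each selected root path. Put $X=\bigcup_{v\in\mathcal P}V(P_v)$, and let $A_1,A_2$ be the original vertices on the two sides. No edge of $H$ joins $A_1$ to $A_2$. Indeed, if a subdivision vertex is selected, then so is one end of its edge.

Call a site *cut* if a selected path meets its core. The core of an uncut site lies on one side $i$, and all boundary vertices of that site lie in $A_i\cup X$. Assign the site to that side. Let $X^*$ consist of the cut sites and the vertices of $X\cap Z$.

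**Step 4: Split.** For $i=1,2$, let $H_i$ be the restriction of $H$ to $A_i\cup X$, keeping the cut sites and the sites assigned to side $i$. The two pieces share the vertices of $X\cap Z$. Every other vertex of $X$ gets a separate copy in each piece. Edges get separate copies as well.

The interface of $H_i$ consists of those elements of $\partial H\cup X^*$ that belong to $H_i$. Since the interface vertices of $H$ lie in $Z$, none of them is duplicated. We recurse on $H_1$ and $H_2$, using the weights defined in (4) below.

**Lemma 9.** *In every split, at most $ak$ paths are selected. The recursion has depth $O(\log N)$, and the final unfolding has width $O(k)$.*

*Proof.* Put $q=4ak$. We show by induction that $|\partial H|\le5q$ at even depths and $|\partial H|\le6q$ at odd depths.

Under this hypothesis,
$$|Z|\le c_0k^2+24ak\le(c_0+1)k^2.$$
Thus at most $ak$ paths are selected. Each contains one vertex of $Z$ and meets at most three cores, so $|X^*|\le q$. A split at even depth produces interfaces of size at most $5q+q$. A split at odd depth produces interfaces of size at most $\frac23\cdot6q+q=5q$. This completes the induction.

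All vertices of $P_v$ other than its root lie in $U_v$. By (2),
$$|X|\le ak\,(1+2n/k^2)\le n/6 .$$
At even depth, each child therefore has at most $5n/6$ vertices. At odd depth, the number of vertices does not increase. The depth is thus $O(\log N)$, and there are polynomially many pieces.

Use the recursion tree as a tree decomposition. An internal node receives the bag $\partial H\cup X^*$. A leaf receives all its vertices and sites. Since every site has a boundary vertex of its own, all bags have size $O(k)$.

Every edge and every incidence between a site and a vertex appears in a leaf. A vertex or site can become shared only by first entering $X^*$. From then on, it belongs to the interface of every descendant piece that contains it. Hence the bags containing it form a subtree. ∎

It remains to bound the cost of a split. For $v\in\mathcal P$, define
$$h_v(u)=\max\{0,\ d(v,Z)-d(v,u)\}.$$
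This function vanishes outside $U_v$, and in particular on $Z$. For a finite-length edge $e$, let $I_v(e)$ be the interval between the values of $h_v$ at its ends. Then $|I_v(e)|\le\ell'(e)\le2\alpha\ell(e)$, and (2) gives
$$\sum_e x(e)|I_v(e)|\le2\alpha\,w(U_v)\le 8\alpha\ell(x)/k^2.\tag{3}$$
Along $P_v$, the function $h_v$ is the distance to the root. Thus the intervals $I_v(f)$ of the edges $f\in P_v$ have lengths $\ell'(f)$ and tile $[0,d(v,Z)]$.

We now define a linear map $M$ from edge vectors of $H$ to edge vectors of $H_1\cup H_2$. For each finite-length edge $e$ of $H$, designate one of its copies. Given a vector $y$, put $y(e)$ on that copy. In addition, add to both copies of each edge $f$ on the selected paths the amount
$$\frac{2}{\ell'(f)}\sum_{v\in\mathcal P:\ f\in P_v}\ \sum_e y(e)\,|I_v(e)\cap I_v(f)|.\tag{4}$$
All coefficients of $M$ are nonnegative. The new weight vector is $Mx$. Outside $H$, we let $M$ be the identity.

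**Lemma 10.** *On the piece $H$, we have $\ell(Mx)\le(1+32\alpha a/k)\,\ell(x)$. Moreover, every network $S$ in the current unfolding has a lift $S'$ after the split with $S'\le MS$ on every edge.*

*Proof.* Use $\ell(f)\le\ell'(f)$, the tiling property, and (3). The total length added by (4) on the two sides is at most
$$4\sum_{v\in\mathcal P}\sum_e x(e)|I_v(e)|\le4ak\cdot\frac{8\alpha\ell(x)}{k^2}.$$
This proves the first statement.

For the second, move the edges of $S$ in $H$ to their designated copies. Let $F$ be the union of the root paths of the vertices in $V(S)\cap X$. Add a copy of $F$ on each side. Working from the leaves of $F$ toward its roots, give each added edge multiplicity one or two so that every non-root vertex of either copy has even degree. Call the result $S'$.

The two copies of each vertex in $V(S)\cap X$ are joined through their common root in $F$. So $S'$ is connected and contains all copies of all vertices of $S$.

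Suppose that $S$ visits a site of $H$ at a vertex $u$. Whether or not the site is cut, one of $H_1,H_2$ contains both the site and a copy of $u$. Hence $S'$ visits the site too.

Now suppose that $S$ is even. Within each tree of $F$, the sum of the degrees over all copies of its vertices keeps its parity. The non-root vertices of this tree lie outside $R$, so they had even degree before the split. Their copies have even degree afterwards. The root of the tree therefore keeps its parity. All other degrees are unchanged, and so $S'$ is a lift.

Finally, let $f$ be an edge of $F$. There are $v\in\mathcal P$ and $u\in V(S)\cap V(P_v)$ such that $f$ lies on the root path of $u$. In particular, $I_v(f)\subseteq[0,h_v(u)]$.

Follow a path in $S$ from $u$ toward $R$, stopping at the first interface vertex of $H$. This path uses only edges of $H$ and ends at a vertex where $h_v=0$. The intervals of its edges therefore cover $[0,h_v(u)]$. It follows that
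$$\sum_e S(e)\,|I_v(e)\cap I_v(f)|\ge|I_v(f)|=\ell'(f).$$
For $y=S$, the amount (4) is thus at least two. It pays for the multiplicity added to each copy of $f$. ∎

*Proof of Theorem 6.* Run the recursion and discard all edges of infinite length. Lemma 9 bounds the width. Let $\overline M$ be the composition of the maps of all splits, where cleaning simply drops the coordinates of deleted edges. Define $c(e)=\ell(\overline M\mathbf 1_e)$.

All the maps are nonnegative. Repeated application of Lemma 10 therefore gives every network $S$ a lift bounded by $\overline MS$. This proves the first property.

Pieces at the same depth are edge-disjoint. Hence
$$\sum_e c(e)x(e)=\ell(\overline Mx)\le(1+32\alpha a/k)^{O(\log N)}\ell(x)\le(1+\delta)\ell(x)$$
when $C$ is large enough. This proves the second property.

There are polynomially many pieces, each of polynomial size. The coefficients in (4) are ratios of integers of polynomial bit length, and these integers are determined by edge lengths and distances. The product of all their denominators is a common denominator for the entries of $\overline M$. So the prices have polynomial bit length, independently of $x$. ∎

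## 4 Our Algorithm

We prove the following statement, from which both main theorems follow.

**Lemma 11.** *Given a sited graph of detour $\alpha$ and an integer $\kappa$, one can compute in time $N^{O(\alpha/\varepsilon)}$ a $(1+\varepsilon)$-approximately shortest closed walk that visits at least $\kappa$ sites. The same holds for walks with prescribed endpoints and for trees.*

### 4.1 Overview of the Algorithm

For a walk with prescribed endpoints, take these endpoints as the roots. For a closed walk or a tree, try every vertex as the single root. Compute the unfoldings of Lemma 5 and solve the problem exactly on each of them. Project the best solution to $G$. Finally, take an Euler tour, an Euler trail, or a spanning tree, as appropriate.

### 4.2 The Dynamic Program

We use the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof [7]. Their reduction theorem takes a list of weighted partitions of a $t$-element set. In time $2^{O(t)}$ times a polynomial in the size of the list, it selects at most $2^t$ of them. For every partition $Q$, the selection preserves the minimum weight of a listed partition whose join with $Q$ has a single block.

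**Lemma 12.** *On an unfolding given with a tree decomposition of width $t$, each of the three problems can be solved exactly in time $2^{O(t)}$ times a polynomial in the size of the unfolding.*

*Proof.* Add the roots to every bag. Pass to a nice tree decomposition in which each edge and each site incidence is introduced once. Multiplicities in $\{0,1,2\}$ suffice, because removing two copies of an edge of larger multiplicity preserves connectivity and parities.

The *signature* of a partial solution records:

- the vertices of the bag that it uses, and their degree parities;
- the sites of the bag that it has visited so far;
- the number of visited sites that have already been forgotten.

There are $2^{O(t)}$ times polynomially many signatures. For each, store the partitions of the used bag vertices into connected components, weighted by length.

A used vertex may be forgotten only if its component contains another bag vertex. For the walk problems, it must also have even degree. At a join node, combine partial solutions that use the same bag vertices. Add their lengths, parities and counters, take the union of their visited sites, and join their partitions. At the end, require a single component, the prescribed parities at the roots, and at least $\kappa$ visited sites.

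For a fixed signature, whether a completion gives a connected network depends only on the join of the two partitions. We may therefore apply the reduction theorem after every step. All tables then have the claimed size. ∎

### 4.3 Proofs of the Main Results and Discussion of the Running Time

*Proof of Lemma 11.* By Lemma 5, an optimal network has a lift at most $1+\varepsilon$ times as long in one of the unfoldings. Lemma 12 finds a solution there that is no longer than this lift. By Observation 3, its projection is feasible and has the same length. There are polynomially many unfoldings, and each takes time $2^{O(\alpha\varepsilon^{-1}\log N)}N^{O(1)}$. ∎

*Proof of Theorem 2.* Contract the edges of length zero and scale the other lengths to integers. A solution of length zero can be detected directly, so assume that the optimum is at least one. Multiply all lengths by $\lceil2m/\varepsilon\rceil$.

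In a plane drawing of the incidence graph, replace each group vertex by a small empty disk. Each incidence edge now ends at a new vertex on the boundary of that disk. Give the incidence edges length one and the boundary edges length $\infty$. The disks are the sites of a sited graph of detour one.

Each new vertex has only one finite-length edge. Thus any solution with roots in $G$ yields a solution of the original instance after its new vertices are removed. Conversely, an original solution can be extended to visit the corresponding sites at an extra cost of at most $2m$. This is at most $\varepsilon$ times the scaled optimum. Apply Lemma 11, using only original vertices as roots, and rescale $\varepsilon$. ∎

*Proof of Theorem 1.* We assume rational coordinates and $m\ge3$ neighborhoods. With fewer neighborhoods, the problem is a shortest-path computation. The optimum lies between $2^{-\operatorname{poly}(N)}$ and $2^{\operatorname{poly}(N)}$. So we can try all powers of two for a value $L$ with $\mathrm{OPT}\le L\le2\,\mathrm{OPT}$.

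We first claim that an optimal tour lies within distance $4\alpha L$ of some vertex of the input. Let $y$ be a point of the tour. The whole tour is within distance $L/2$ of $y$. Suppose that the disk of radius $3\alpha L$ around $y$ contains no input vertex.

The input edges then cut this disk along disjoint chords into convex cells, whose adjacency graph is a tree. Call a cell *free* if it lies in the domain and outside all neighborhoods. Every chord separates a free cell from a non-free cell.

The tour cannot meet two chords of the same non-free cell. If the cell lies outside the domain, getting from one chord to the other would require crossing it. If the cell lies in a traversable neighborhood, the two meeting points are joined inside that neighborhood by a segment of length at most $L$. But every boundary arc between them passes through an input vertex, and so has length greater than $\alpha L$. This contradicts the detour bound.

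All chords met by the tour therefore bound one free cell. There are at least three of them, and each passes within $L/2$ of $y$. They cut off pairwise disjoint arcs of the circle, each of angle at least $2\arccos(1/6)>2\pi/3$. This is impossible, and the claim follows.

Guess the input vertex given by the claim. Take as *nodes* all input vertices and $O(\alpha m/\varepsilon)$ rational points on each input edge. Choose them so that every boundary point within $4\alpha L$ of the guessed vertex is within $\varepsilon L/m$ of a node on its edge. Draw all segments between nodes that lie in the domain, and subdivide them at their intersections.

This gives a plane graph of polynomial size whose sites are the interiors of the neighborhoods. Scale and round its edge lengths to integers, with relative error at most $\varepsilon$. Holes have no inner paths, and every other site has detour $O(\alpha)$.

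The optimal tour meets the boundary of every neighborhood. For each neighborhood, add a detour from one such point to a nearby node and back. This adds at most $2\varepsilon L$ in total. Now replace the portions between these nodes by shortest paths in the domain. Those paths bend only at input vertices, so they belong to the graph.

The graph therefore contains a closed walk of length $(1+O(\varepsilon))\mathrm{OPT}$ that visits all sites. Conversely, every closed walk that visits all sites is a feasible tour. Lemma 11 completes the proof, after rescaling $\varepsilon$. ∎

For variable $\alpha$ and $\varepsilon$, the geometric algorithm runs in time $(N\alpha/\varepsilon)^{O(\alpha/\varepsilon)}$.

## 5 Extensions and Discussion

The unfoldings do not depend on which sites must be visited, and a lift never loses a site. Lemma 11 therefore extends to prize-collecting objectives: the dynamic program adds the penalty of a site whenever it forgets that site unvisited. Theorem 1 covers the zookeeper problem with disjoint sites of arbitrary shape in the interior of the enclosing polygon. It also covers instances in the whole plane, by enclosing them in a large box.

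The main remaining question is whether a PTAS exists for arbitrary disjoint regions that may be crossed freely. We use bounded detour in the structural argument to find a metric that is within a constant factor of the true one and whose shortest paths enter few neighborhoods. For long thin regions, a single short path may cross arbitrarily many of them. Our dynamic program would then need a separate bit for each.

It would also be interesting to remove $\varepsilon$ from the exponent of $N$, as is possible for hyperplanes [1] and for subset TSP [16].

## References

1. A. Antoniadis, K. Fleszar, R. Hoeksma, K. Schewior. A PTAS for Euclidean TSP with hyperplane neighborhoods. SODA 2019. arXiv:1804.03953.
2. A. Antoniadis, S. Kisfaludi-Bak, B. Laekhanukit, D. Vaz. On the approximability of the traveling salesman problem with line neighborhoods. SWAT 2022. arXiv:2008.12075.
3. E. M. Arkin, R. Hassin. Approximation algorithms for the geometric covering salesman problem. *Discrete Applied Mathematics* 55, 1994.
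4. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *Journal of the ACM* 45, 1998.
5. S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.
6. M. Bateni, E. D. Demaine, M. Hajiaghayi, D. Marx. A PTAS for planar group Steiner tree via spanner bootstrapping and prize collecting. STOC 2016.
7. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation* 243, 2015.
8. N. Bousquet, W. Cames van Batenburg, L. Esperet, G. Joret, W. Lochet, C. Muller, F. Pirot. Packing and covering balls in graphs excluding a minor. *Combinatorica* 41, 2021.
9. N. Bousquet, S. Thomassé. VC-dimension and Erdős–Pósa property. *Discrete Mathematics* 338, 2015.
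10. T.-H. H. Chan, S. H.-C. Jiang. Reducing curse of dimensionality: improved PTAS for TSP (with neighborhoods) in doubling metrics. SODA 2016.
11. W.-P. Chin, S. Ntafos. The zookeeper route problem. *Information Sciences* 63, 1992.
12. V. Cohen-Addad, É. Colin de Verdière, P. N. Klein, C. Mathieu, D. Meierfrankenfeld. Approximating connectivity domination in weighted bounded-genus graphs. STOC 2016.
13. M. Dror, J. B. Orlin. Combinatorial optimization with explicit delineation of the ground set by a collection of subsets. *SIAM Journal on Discrete Mathematics* 21, 2008.
14. K. Elbassioni, A. V. Fishkin, R. Sitters. Approximation algorithms for the Euclidean traveling salesman problem with discrete and continuous neighborhoods. *International Journal of Computational Geometry and Applications* 19, 2009.
15. D. Haussler, E. Welzl. ε-nets and simplex range queries. *Discrete & Computational Geometry* 2, 1987.
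16. P. N. Klein. A subset spanner for planar graphs, with application to subset TSP. STOC 2006.
17. H. Le. Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$. arXiv:2611.31072, 2026.
18. C. S. Mata, J. S. B. Mitchell. Approximation algorithms for geometric tour and network design problems. SoCG 1995.
19. J. S. B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. *SIAM Journal on Computing* 28, 1999.
20. J. S. B. Mitchell. A PTAS for TSP with neighborhoods among fat regions in the plane. SODA 2007. Updated version: arXiv:1703.01646.
21. J. S. B. Mitchell. A constant-factor approximation algorithm for TSP with pairwise-disjoint connected neighborhoods in the plane. SoCG 2010.
22. D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. ESA 2015.
23. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM Journal on Applied Mathematics* 36, 1979.
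24. E. Pyrga, S. Ray. New existence proofs for ε-nets. SoCG 2008.
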